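\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A short proof of the existence and stability of entire positive solutions in parabolic-elliptic chemotaxis models with heterogeneous logistic sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper deals with the chemotaxis system
\[
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u\Big(a_0(t,x)-a_1(t,x)u-a_2(t,x)\int_\Omega u\Big),\qquad 0=\Delta v+u-v
\]
on a bounded domain with Neumann boundary conditions. We give short proofs of the theorems of Issa and Shen on the existence, uniqueness, global stability and almost periodicity of entire positive solutions. First, entire, periodic and stationary solutions are obtained from one convex invariant set. Next, the stability theorem is deduced from one Lyapunov function of $\max u$ and $\min u$ and one $L^2$ estimate. No auxiliary Lotka--Volterra system and no limiting equation is needed. Finally, we show that for $\chi<0$ one factor $\chi$ in the original stability condition has to be read as $|\chi|$, since the statement is false otherwise.
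\end{abstract}

\section{Introduction and the statements of the main results}

Models of Keller--Segel type describe a population whose motion is biased by a chemical that it produces. When the population also grows in a habitat that varies in time and space, one is led to
\begin{equation}\label{sys}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u\big(a_0(t,x)-a_1(t,x)u-a_2(t,x)\int_\Omega u\big),& x\in\Omega,\\
0=\Delta v+u-v,& x\in\Omega,\\
\frac{\partial u}{\partial n}=\frac{\partial v}{\partial n}=0,& x\in\partial\Omega.
\end{cases}
\end{equation}
Here $\Omega\subset\RR^n$ is a smooth bounded domain, $u$ and $v$ are the densities of the population and the chemical, and $\chi\in\RR$.

For constant coefficients, Tello and Winkler \cite{TW} (with $a_2=0$) and Negreanu and Tello \cite{NT} proved global stability of the constant state by enclosing $u$ between the components of a system of two ODEs. Issa and Shen \cite{IS} treated general coefficients. They constructed entire positive solutions and gave explicit conditions for their uniqueness and global stability. Later work concerns the whole space \cite{SS}, two species \cite{IS2}, fully parabolic systems \cite{IS3,I}, and signal-dependent sensitivities \cite{KS,CRS}. Our aim is a simpler proof of Theorems 1.3 and 1.4 of \cite{IS}. All references to \cite{IS} are to its arXiv version.

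Let $X=C^0(\bar\Omega)$. The following hypothesis, which is implied by the standing hypothesis of \cite{IS}, is always in force.

\medskip\noindent{\bf (H1)} {\it The maps $t\mapsto a_i(t,\cdot)\in X$, $i=0,1,2$, are bounded and locally H\"older continuous on $\RR$, and $\inf a_0>0$.}
\medskip

Write $a_{i,\inf}(t)$, $a_{i,\sup}(t)$ for the extrema of $a_i(t,\cdot)$, and $a_{i,\inf}$, $a_{i,\sup}$ for the infimum and supremum over $\RR\times\bar\Omega$. With $s_\pm=\max\{\pm s,0\}$, put
\begin{align*}
b_1(t)&=a_{1,\inf}(t)-|\Omega|(a_{2,\inf}(t))_--\chi_+, & c_1(t)&=\chi_++|\Omega|(a_{2,\inf}(t))_+,\\
b_2(t)&=a_{1,\sup}(t)-|\Omega|(a_{2,\sup}(t))_--\chi_+, & c_2(t)&=\chi_++|\Omega|(a_{2,\sup}(t))_+.
\end{align*}
Then $b_1\le b_2$ and $0\le c_1\le c_2$. Let $\beta_1=\inf b_1$, $\beta_2=\sup b_2$, $\gamma_1=\inf c_1$ and $\gamma_2=\sup c_2$. The second hypothesis of \cite{IS} reads as follows.

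\medskip\noindent{\bf (H2)} $\beta_1>0$.
\medskip

Let $D=\{\varphi\in\bigcap_{p<\infty}W^{2,p}(\Omega):\Delta\varphi\in X,\ \partial\varphi/\partial n=0\}$, with the graph norm. A {\it solution} on an open interval $J$ is a function $u\in C^1(J,X)\cap C(J,D)$ that satisfies \eqref{sys} pointwise with $v=(I-\Delta)^{-1}u$. Initial values are attained in $X$. Every $C^{2,1}$ solution is a solution in this sense; see Remark \ref{reg} for the converse. A solution is {\it entire} if $J=\RR$, and an entire solution is {\it positive} if $\inf_{\bar\Omega\times\RR}u>0$.

We begin with existence, which is \cite[Theorem 1.3]{IS}.

\begin{theorem}\label{exist}
Under {\bf (H2)}, system \eqref{sys} has a bounded entire positive solution. In addition:
\begin{itemize}
\item[(1)] If the $a_i$ are $T$-periodic in $t$, there is a positive $T$-periodic solution.
\item[(2)] If the $a_i$ do not depend on $x$, exactly one entire positive solution $u^*(t)=v^*(t)$ is spatially homogeneous. It is $T$-periodic, or almost periodic, whenever the $a_i$ are.
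\item[(3)] If the $a_i$ do not depend on $t$, there is a positive steady state.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] In \cite{IS} the lower bound behind this theorem is proved by contradiction, using continuous dependence in $L^p$ and limiting equations. It depends on a chosen time step, so steady states require a further argument. We show instead, by one differentiation, that a convex set of the form $\{0\le u\le K,\ \int_\Omega\ln u\ge-C\}$ is invariant at all times.
\item[(2)] Combining $\int_\Omega\ln u$ with a Poincar\'e inequality goes back to Nash \cite{N}. Tao and Winkler \cite{TaW} used this functional to prove persistence of mass in chemotaxis. Kurt and Shen \cite{KS} obtained entire, periodic and stationary solutions from an invariant set defined by integrals of powers of $u$, for singular sensitivity and a large growth rate.
\end{itemize}
\end{remark}

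We turn to the main result, on uniqueness and stability. Consider the condition
\begin{equation}\label{C1}
\beta_1a_{0,\inf}>\gamma_2a_{0,\sup}.
\end{equation}
It implies $\beta_2\ge\beta_1>\gamma_2\ge\gamma_1\ge0$. Hence the numbers
\[
r_1=\frac{\beta_2a_{0,\sup}-\gamma_1a_{0,\inf}}{\beta_1\beta_2-\gamma_1\gamma_2},\qquad
r_2=\frac{\beta_1a_{0,\inf}-\gamma_2a_{0,\sup}}{\beta_1\beta_2-\gamma_1\gamma_2}
\]
satisfy $0<r_2\le r_1$ and
\begin{equation}\label{r}
\beta_1r_1+\gamma_1r_2=a_{0,\sup},\qquad \beta_2r_2+\gamma_2r_1=a_{0,\inf}.
\end{equation}
Set
\begin{align}
L_1(t)&=2r_2\big(a_{1,\inf}(t)+|\Omega|(a_{2,\inf}(t))_+\big),\nonumber\\
L_2(t)&=a_{0,\sup}(t)+\frac{|\chi|}2(r_1-r_2)+\frac{(\chi r_1)^2}2+|\Omega|r_1\big(2(a_{2,\inf}(t))_-+(a_{2,\sup}(t))_+\big).\label{L2}
\end{align}
Call an entire solution $u^*$ {\it globally stable} if every solution $u$ that starts at some time $t_0\in\RR$ from some $u_0\in X$ with $0\le u_0\not\equiv0$ is global and satisfies
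\[
\|u(t)-u^*(t)\|_\infty+\|v(t)-v^*(t)\|_\infty\to0\quad\text{as }t\to\infty.
\]

\begin{theorem}\label{stab}
\begin{itemize}
\item[(1)] Let the $a_i$ be independent of $x$, with $\inf_t\{a_1(t)-|\Omega||a_2(t)|\}>2\chi_+$. Then the solution $u^*(t)$ of Theorem \ref{exist}(2) is globally stable.
\item[(2)] Assume \eqref{C1} and
\begin{equation}\label{C2}
\limsup_{t-s\to\infty}\frac1{t-s}\int_s^t\big(L_2(\tau)-L_1(\tau)\big)\,d\tau<0.
\end{equation}
Then \eqref{sys} has exactly one entire positive solution, and it is globally stable. It is stationary, $T$-periodic, or almost periodic in $t$ uniformly in $x$, whenever the $a_i$ are.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(1)] The proof in \cite{IS} compares $u$ with a Lotka--Volterra system by energy estimates for truncations, and then quotes the asymptotic theory of that system. It goes on to estimate the positive and negative parts of $u-u^*$ separately, and it obtains almost periodicity from limiting equations. Here Lemma \ref{barrier} gives both part (1) and the attracting interval $[r_2,r_1]$ of \cite[Theorem 1.5]{IS}. The single inequality \eqref{contract} then gives all the remaining assertions.
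\item[(2)] The plan of first trapping $u$ and then estimating in $L^2$ is that of \cite{IS}; in \cite{IS2} the trapping is done by iterated comparison. Differentiating spatial extrema is a classical device \cite{H}, used for chemotaxis in \cite[Lemma 4.9]{V}. Our Lyapunov function is a one-sided variant of the logarithmic ratio in \cite{TW,NT,IS} and of the logarithmic distance used for Lotka--Volterra systems \cite{G}.
\end{itemize}
\end{remark}

Theorem \ref{stab} is \cite[Theorem 1.4]{IS} with one correction, which matters only in part (2) and only for $\chi<0$. There the second term of $L_2$ is printed as $\frac\chi2(r_1-r_2)$. The computation in \cite[Remark 6.1]{IS} produces $\chi_++\chi_-$, which is $|\chi|$ but is recorded as $\chi$. The correction cannot be avoided.

\begin{proposition}\label{counter}
There are an interval $\Omega$, a number $\chi<0$ and smooth time-periodic coefficients with the following properties. Conditions {\bf (H1)} and \eqref{C1} hold, condition \eqref{C2} holds with $\chi$ in place of $|\chi|$ in \eqref{L2}, and \eqref{sys} has two distinct positive periodic solutions.
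\end{proposition}

In particular, \eqref{C1} alone does not imply uniqueness, which answers a question in \cite[Remark 1.4(4)]{IS}.

Section 2 lists the linear facts that we use. Sections 3 and 4 treat local and global existence. Theorems \ref{exist} and \ref{stab} are proved in Sections 5 and 6. Section 7 proves Proposition \ref{counter} and plays no part in the proofs of the theorems.

\section{Preliminaries}

We write $\av\varphi$ for the mean of $\varphi$ over $\Omega$ and $\|\cdot\|_p$ for the $L^p(\Omega)$ norm.

\subsection{The Neumann heat semigroup}

The operator $\Delta:D\to X$ generates a strongly continuous analytic semigroup $S(t)$ on $X$. The space $D$ embeds in $C^1(\bar\Omega)$, and
\begin{equation}\label{smooth}
t^{1/2}\|S(t)\varphi\|_{C^1}+t\|\Delta S(t)\varphi\|_\infty\le C\|\varphi\|_\infty\qquad(0<t\le1);
\end{equation}
see \cite[Section 3.1.5]{L}. If $f:(t_0,t_1]\to X$ is integrable and locally H\"older continuous, then $S(t-t_0)u_0+\int_{t_0}^tS(t-s)f(s)\,ds$ belongs to $C^1((t_0,t_1),X)\cap C((t_0,t_1),D)$ and solves $u_t=\Delta u+f$ \cite[Corollary 4.3.3]{P}. The kernel of $S(t)$ is continuous and strictly positive on $\bar\Omega\times\bar\Omega$, we have $S(t)1=1$, and $S(t)\varphi\to\av\varphi$ in $X$ as $t\to\infty$ \cite{It}.

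Since $v=(I-\Delta)^{-1}u=\int_0^\infty e^{-t}S(t)u\,dt$, it follows that
\begin{equation}\label{v}
\min u\le v\le\max u,\qquad \|v\|_{C^1}\le C\|u\|_\infty.
\end{equation}
Thus bounds, convergence and (almost) periodicity pass from $u$ to $v$, and we only prove them for $u$. Furthermore,
\begin{equation}\label{mp}
\nabla\varphi(x)=0\quad\text{and}\quad\Delta\varphi(x)\le0\quad\text{if $\varphi\in D$ attains its maximum at $x\in\bar\Omega$.}
\end{equation}
On $\partial\Omega$ the first assertion uses the boundary condition. The second holds because $(S(t)\varphi)(x)\le\varphi(x)$ for all $t>0$. We shall also use the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|w\|_\infty\le C\|w\|_{C^1}^{n/(n+2)}\|w\|_2^{2/(n+2)}.
\end{equation}

\subsection{Almost periodic functions}

Put
\[
\omega(\tau)=\max_i\,\sup_{t\in\RR}\|a_i(t+\tau,\cdot)-a_i(t,\cdot)\|_\infty.
\]
The coefficients are {\it almost periodic in $t$ uniformly in $x$} if $\{\tau:\omega(\tau)<\epsilon\}$ is relatively dense in $\RR$ for each $\epsilon>0$. The same definition applies to solutions. It is equivalent to the one in \cite{IS}, namely uniform continuity together with almost periodicity for each $x$. Indeed, $\bar\Omega$ is compact, and finitely many almost periodic functions have a relatively dense set of common $\epsilon$-periods \cite{F}.

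\section{Local existence and uniqueness of solutions}

Since $\Delta v=v-u$, the first equation of \eqref{sys} can be written as
\begin{equation}\label{nd}
u_t-\Delta u=F(t,u):=-\chi\nabla v\cdot\nabla u+gu,\qquad g=a_0-a_1u-a_2\int_\Omega u+\chi(u-v).
\end{equation}
The following lemma is routine and is included for completeness.

\begin{lemma}\label{local}
For each $R>0$ there are $T_R\in(0,1]$ and $C_R$ with the following property. For $t_0\in\RR$ and $\|u_0\|_\infty\le R$, there is exactly one solution on $(t_0,t_0+T_R)$ with initial value $u_0$. It satisfies $\|u(t)\|_{C^1}\le C_R(t-t_0)^{-1/2}$, and $u(t)\in X$ is a $C_R$-Lipschitz function of $u_0$.
\end{lemma}

\begin{proof}
Take $t_0=0$; the constants will depend on the $a_i$ only through their bounds. Consider the Banach space of those $u\in C([0,T],X)\cap C((0,T],C^1(\bar\Omega))$ for which
\[
\|u\|_*=\sup_{0<t\le T}\big(\|u(t)\|_\infty+t^{1/2}\|u(t)\|_{C^1}\big)<\infty.
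\]
We have $F(t,0)=0$. On the ball of radius $\rho$, \eqref{v} gives
\[
\|F(t,u(t))-F(t,\tilde u(t))\|_\infty\le C(1+\rho)t^{-1/2}\|u-\tilde u\|_*.
\]
By \eqref{smooth}, the map $u\mapsto S(t)u_0+\int_0^tS(t-s)F(s,u(s))\,ds$ has Lipschitz constant $C(1+\rho)T^{1/2}$ on this ball, and $\|S(\cdot)u_0\|_*\le C_0\|u_0\|_\infty$. For $\rho=2C_0R$ and small $T$, it has a unique fixed point in the ball, which depends on $u_0$ in a Lipschitz manner.

By \eqref{smooth} again, $\|S(t+h)-S(t)\|_{X\to C^1}\le Ch^{1/4}t^{-3/4}$. So the fixed point is locally H\"older continuous from $(0,T]$ to $C^1(\bar\Omega)$. Hence $F(t,u(t))$ is locally H\"older continuous in $X$, and $u$ is a solution.

Any solution, restarted at a time $t_1>0$, has finite norm and satisfies the integral equation. So two solutions differ by at most a fixed multiple of their distance at time $t_1$. Letting $t_1\downarrow0$ gives uniqueness.
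\end{proof}

By restarting, a solution can be continued for as long as it stays bounded. Likewise, for $\tau>0$,
\begin{equation}\label{C1bd}
\|u\|_\infty\le R\ \text{ on }[t-\tau,t]\quad\Longrightarrow\quad\|u(t)\|_{C^1}\le C(R,\tau).
\end{equation}

\section{Global existence and bounds of solutions}

For a solution $u$, let $M(t)=\max_{\bar\Omega}u(\cdot,t)$ and $m(t)=\min_{\bar\Omega}u(\cdot,t)$.

\begin{lemma}\label{extrema}
If $u_0\ge0$ then $m\ge0$, and if $\min u_0>0$ then $m>0$. In both cases, for almost every $t$,
\begin{equation}\label{Mm}
M'\le M\big(a_{0,\sup}(t)-b_1M-c_1m\big),\qquad m'\ge m\big(a_{0,\inf}(t)-b_2m-c_2M\big).
\end{equation}
\end{lemma}

\begin{proof}
The functions $M$ and $m$ are locally Lipschitz for $t>t_0$. Let both be differentiable at $t$, and let $u(x,t)=M(t)$ and $u(y,t)=m(t)$. Since $M-u(x,\cdot)$ has a minimum at $t$, we have $M'(t)=u_t(x,t)$. Similarly $m'(t)=u_t(y,t)$. By \eqref{mp} and \eqref{nd},
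\[
M'\le g(x,t)M,\qquad m'\ge g(y,t)m.
\]
As $g$ is bounded on compact time intervals, the second inequality gives both sign assertions. Now $v$ and $\av u$ lie in $[m,M]$ with $m\ge0$, so
\begin{align*}
g(x,t)&\le a_{0,\sup}(t)-a_{1,\inf}(t)M+|\Omega|\big((a_{2,\inf}(t))_-M-(a_{2,\inf}(t))_+m\big)+\chi_+(M-m),\\
g(y,t)&\ge a_{0,\inf}(t)-a_{1,\sup}(t)m+|\Omega|\big((a_{2,\sup}(t))_-m-(a_{2,\sup}(t))_+M\big)-\chi_+(M-m).
\end{align*}
This is \eqref{Mm}.
\end{proof}

From now on assume {\bf (H2)}, which follows from the hypotheses of either part of Theorem \ref{stab}. Put $K=a_{0,\sup}/\beta_1$. By \eqref{Mm}, $M'\le\beta_1M(K-M)$, whence
\begin{equation}\label{upper}
M(t)\le\max\{M(t_0),K\},\qquad M(t)\le K+\frac1{\beta_1(t-t_0)}.
\end{equation}
Thus nonnegative solutions are global and bounded, and nonnegative entire solutions satisfy $u\le K$. Write $u(t)=U(t,t_0)u_0$. For $t>t_0$ the map $U(t,t_0)$ is continuous on the nonnegative functions in $X$. By \eqref{C1bd}, it sends bounded sets to relatively compact sets.

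\begin{lemma}\label{lower}
For each $R>0$ there is $\kappa_R>0$ such that every solution with $0\le u\le R$ on $[s,s+1]$ satisfies $\sqrt{m(s+1)}\ge\kappa_R\av{\sqrt{u(s)}}$.
\end{lemma}

\begin{proof}
Let $\delta>0$ and $\psi=\sqrt{u+\delta}$. By \eqref{nd} and \eqref{v},
\[
\psi_t-\Delta\psi=\frac{|\nabla\psi|^2}\psi-\chi\nabla v\cdot\nabla\psi+\frac{gu}{2\psi}\ge-\Big(\frac{\chi^2|\nabla v|^2}4+\frac{|g|}2\Big)\psi\ge-C\psi,
\]
where $C$ depends on $R$ but not on $\delta$. The positivity of the heat kernel gives $\psi(s+1)\ge e^{-C}S(1)\psi(s)\ge\kappa_R\av{\psi(s)}$. Let $\delta\to0$.
\end{proof}

\section{Existence of entire positive solutions}

For $N\ge|\ln K|$, and with $\ln0=-\infty$, let
\[
E=\{\varphi\in X:\ 0\le\varphi\le K,\ \av{\ln\varphi}\ge-N\}.
\]
This bounded set contains the constant $K$. It is convex because $\ln$ is concave, and closed by Fatou's lemma applied to $\ln(K/\varphi)$.

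\begin{lemma}\label{inv}
If $N$ is large enough, then $U(t,s)E\subset E$ for all $t\ge s$.
\end{lemma}

\begin{proof}
Each $u_0\in E$ is the limit of $\max\{u_0,\delta\}\in E$ as $\delta\downarrow0$, so we may assume that $\min u_0>0$. Then $0<u\le K$. Let $y(t)=\av{\ln u(t)}$. Dividing the first equation of \eqref{sys} by $u$ and integrating gives
\[
y'=\Big\langle|\nabla\ln u|^2-\chi\nabla v\cdot\nabla\ln u+a_0-a_1u-a_2\int_\Omega u\Big\rangle.
\]
The first two terms together are at least $\frac12|\nabla\ln u|^2-\frac{\chi^2}2|\nabla v|^2$. The second equation of \eqref{sys} gives $\av{|\nabla v|^2}\le\av{uv}\le K\av u$. Hence, by Poincar\'e's inequality,
\begin{equation}\label{log}
y'\ge\big\langle\lambda(\ln u-y)^2+a_{0,\inf}-Cu\big\rangle,
\end{equation}
with $\lambda,C>0$ independent of $u$ and $N$.

Take $N\ge\ln(C/a_{0,\inf})+\sqrt{CK/\lambda}$, and suppose that $y(t)\le-N$. At any point where $Cu>a_{0,\inf}$ we have $\ln u-y\ge\sqrt{CK/\lambda}$, and so $\lambda(\ln u-y)^2\ge Cu$. The integrand in \eqref{log} is therefore nonnegative everywhere. Thus $y'\ge0$ whenever $y\le-N$, and $y$ cannot fall below $-N$.
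\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Fix such an $N$. By Jensen's inequality, $\av{\sqrt\varphi}\ge e^{-N/2}$ on $E$. So Lemma \ref{lower} shows that every entire solution with values in $E$ is positive.

For $j\in\mathbb Z$, the functions $U(j,-k)K$ with integer $k>-j$ lie in the relatively compact set $U(j,j-1)E$. Along a diagonal subsequence $k\to\infty$ they converge, for every $j$, to some $\varphi_j\in E$. By continuity, $\varphi_{j+1}=U(j+1,j)\varphi_j$. Hence the formula $u^*(t)=U(t,j)\varphi_j$ for $t\ge j$ defines an entire solution with values in $E$.

(1) By Schauder's theorem, $U(T,0)$ has a fixed point in $E$. Its orbit extends to a $T$-periodic solution with values in $E$.

(2) A function $u(t)>0$ is a solution if and only if $p=1/u$ solves $p'=-a_0p+b$, where $b=a_1+|\Omega|a_2\ge\beta_1$. Since $a_{0,\inf}>0$, this linear equation has exactly one solution that is bounded on $\RR$, namely
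\[
p(t)=\int_{-\infty}^te^{-\int_s^ta_0}\,b(s)\,ds\ge\frac1K.
\]
The bounded function $z=p(\cdot+\tau)-p$ satisfies $|z'+a_0z|\le C\omega(\tau)$, so $|z|\le C\omega(\tau)/a_{0,\inf}$. Thus $p$, and with it $u^*=1/p$, inherits periodicity and almost periodicity from the $a_i$.

(3) Let $E_k$ be the set of fixed points of $U(2^{-k},0)$ in $E$. These sets are compact, and they are nonempty by (1). Since the system is autonomous, $E_{k+1}\subset E_k$. A point of $\bigcap_kE_k$ is fixed at all positive dyadic times, hence at all positive times.
\end{proof}

\section{Asymptotic stability of solutions}

One lemma serves both parts of Theorem \ref{stab}.

\begin{lemma}\label{barrier}
Suppose that $\eta:=\inf_t(b_1-c_2)>0$. Let $P\ge Q$ be bounded $C^1$ functions on $\RR$ such that $q:=\inf Q>0$ and
\begin{equation}\label{PQ}
P'/P\ge a_{0,\sup}(t)-b_1P-c_1Q,\qquad Q'/Q\le a_{0,\inf}(t)-b_2Q-c_2P.
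\end{equation}
Then every solution with $0\le u_0\not\equiv0$ satisfies $Q-o(1)\le u\le P+o(1)$ as $t\to\infty$, uniformly in $x$. Every entire positive solution satisfies $Q\le u\le P$.
\end{lemma}

\begin{proof}
By Lemma \ref{lower}, there is $s$ with $m(s)>0$. For $t\ge s$ put
\[
V=\Big(\ln\frac MP\Big)_++\Big(\ln\frac Qm\Big)_+,\qquad\text{so that}\qquad Qe^{-V}\le u\le Pe^{V}.
\]
By \eqref{Mm} and \eqref{PQ}, almost everywhere,
\[
\Big(\ln\frac MP\Big)'\le-b_1(M-P)+c_1(Q-m),\qquad
\Big(\ln\frac Qm\Big)'\le-b_2(Q-m)+c_2(M-P).
\]
Since $c_1,c_2\ge0$ and $b_2-c_1\ge b_1-c_2\ge\eta$, it follows that
\[
V'\le-\eta\big((M-P)_++(Q-m)_+\big)\quad\text{a.e.}
\]
So $V$ is nonincreasing, and $m\ge qe^{-V(s)}$. As $M-P\ge P\ln(M/P)$ and $Q-m\ge m\ln(Q/m)$, we obtain $V'\le-\eta qe^{-V(s)}V$. Hence
\[
V(t)\le V(s)\exp\big(-\eta qe^{-V(s)}(t-s)\big).
\]
Letting $t\to\infty$ proves the first assertion. For an entire positive solution, $V$ is bounded on $\RR$ because $u\le K$. Letting $s\to-\infty$ then gives $V\equiv0$.
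\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
(1) Here $b_1=b_2$ and $c_1=c_2$, with $b_1+c_1=a_1+|\Omega|a_2$ and $b_1-c_2=a_1-|\Omega||a_2|-2\chi_+$. Apply Lemma \ref{barrier} with $P=Q=u^*$.

\medskip
(2) We proceed in three steps.

\smallskip\noindent{\bf Step 1.} (The attracting interval.) By \eqref{C1} we have $\eta\ge\beta_1-\gamma_2>0$, and by \eqref{r} the constants $P=r_1$ and $Q=r_2$ satisfy \eqref{PQ}. So every entire positive solution takes its values in $[r_2,r_1]$. Moreover, for $0<\epsilon<r_2$, every solution with $0\le u_0\not\equiv0$ eventually takes its values in $[\rho_2,\rho_1]:=[r_2-\epsilon,r_1+\epsilon]$.

\smallskip\noindent{\bf Step 2.} (The $L^2$ estimate.) Let $u$ solve \eqref{sys}, and let $\tilde u$ solve \eqref{sys} with a bounded source $f$ added to the first equation. Suppose that both take values in $[\rho_2,\rho_1]$ during $[s,t]$. Put $w=u-\tilde u$ and $z=(I-\Delta)^{-1}w$. Subtracting the equations and testing with $w$ gives
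\begin{align*}
\frac12\frac d{dt}\|w\|_2^2={}&\int_\Omega\big(\chi\tilde u\nabla z\cdot\nabla w-|\nabla w|^2\big)
+\int_\Omega w^2\Big(\frac\chi2(u-v)+a_0-a_1(u+\tilde u)\Big)\\
&-|\Omega|\int_\Omega a_2\av uw^2-\int_\Omega w\int_\Omega a_2\tilde uw-\int_\Omega fw.
\end{align*}
Here we used $\int_\Omega w\nabla w\cdot\nabla v=\frac12\int_\Omega w^2(u-v)$.

Since $\|\nabla z\|_2^2=\int_\Omega z(w-z)\le\frac14\|w\|_2^2$, Young's inequality bounds the first term by $\frac1{16}(\chi\rho_1)^2\|w\|_2^2$. The second term is at most
\[
\Big(\frac{|\chi|}2(\rho_1-\rho_2)+a_{0,\sup}(t)-2\rho_2a_{1,\inf}(t)\Big)\|w\|_2^2.
\]
Both $a_2\av u$ and $a_2\tilde u$ lie in $[k_2,k_1]$, where
\[
k_1=\rho_1(a_{2,\sup}(t))_+\ge0,\qquad k_2=\rho_2(a_{2,\inf}(t))_+-\rho_1(a_{2,\inf}(t))_-.
\]
So the third term is at most $-|\Omega|k_2\|w\|_2^2$, and the fourth equals
\[
-k_1\Big(\int_\Omega w\Big)^2+\int_\Omega w\int_\Omega(k_1-a_2\tilde u)w\le|\Omega|(k_1-k_2)\|w\|_2^2.
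\]
For $\epsilon=0$ these four coefficients of $\|w\|_2^2$ add up to at most $L_2(t)-L_1(t)$. Therefore
\[
\frac12\frac d{dt}\|w\|_2^2\le\big(L_2(t)-L_1(t)+C_1\epsilon\big)\|w\|_2^2+\|f\|_2\|w\|_2,
\]
with $C_1$ independent of $t$ and $\epsilon$.

By \eqref{C2} and the boundedness of $L_1$ and $L_2$, there are $\mu,C_2>0$ such that $\int_s^t(L_2-L_1)\le C_2-2\mu(t-s)$ for all $s\le t$. Fix $\epsilon$ with $C_1\epsilon\le\mu$. Gronwall's inequality yields
\begin{equation}\label{contract}
\|w(t)\|_2\le e^{C_2}\Big(e^{-\mu(t-s)}\|w(s)\|_2+\frac1\mu\sup_{[s,t]}\|f\|_2\Big).
\end{equation}

\smallskip\noindent{\bf Step 3.} (Conclusion.) Let $u^*$ be an entire positive solution, as given by Theorem \ref{exist}. If $0\le u_0\not\equiv0$, apply \eqref{contract} with $\tilde u=u^*$, $f=0$ and $s$ large. Then $u(t)-u^*(t)\to0$ in $L^2(\Omega)$, hence in $X$ by \eqref{GN} and \eqref{C1bd}. So $u^*$ is globally stable.

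Now let $u$ be any entire positive solution and let $\tau\in\RR$. The translate $\tilde u=u^*(\cdot+\tau)$ solves \eqref{sys} with a source satisfying $|f|\le C\omega(\tau)$. Let $s\to-\infty$ in \eqref{contract}, and use \eqref{GN} and \eqref{C1bd} again. This gives
\[
\sup_{t\in\RR}\|u(t)-u^*(t+\tau)\|_\infty\le C\,\omega(\tau)^{2/(n+2)}.
\]
Taking $\tau=0$ proves uniqueness. Taking $u=u^*$ shows that $u^*$ is stationary, $T$-periodic or almost periodic whenever the $a_i$ are.
\end{proof}

\begin{remark}\label{reg}
\begin{itemize}
\item[(1)] The proof allows $(\chi r_1)^2/16$ in place of $(\chi r_1)^2/2$ in \eqref{L2}, and it gives exponential convergence.
\item[(2)] Theorem \ref{stab} does not need Lemma \ref{inv}. Since $V$ is nonincreasing, the set $\{r_2\le\varphi\le r_1\}$ is invariant, and it can replace $E$ in the construction of $u^*$.
\item[(3)] Our solutions are $C^{2,1}$ if $n=1$. By Schauder theory they are also $C^{2,1}$ if the $a_i$ are H\"older continuous in $(t,x)$. For $n\ge2$ and coefficients merely continuous in $x$, the word ``classical'' in \cite{IS} has to be understood in our sense. Indeed, take $\varphi\in D\setminus C^2(\Omega)$ with $2\le\varphi\le3$. Let $\chi=a_2=0$, let $a_1$ be a large constant, and let $a_0=a_1\varphi-\Delta\varphi/\varphi$. Then $L_2-L_1=a_{0,\sup}-2a_{0,\inf}<0$, so $\varphi$ is the only entire positive solution.
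\end{itemize}
\end{remark}

\section{Non-uniqueness of entire positive solutions}

\begin{proof}[Proof of Proposition \ref{counter}]
We first construct a bistable equation without chemotaxis and then rescale it. In this proof $X=C^0([0,1])$, and $S$ is the Neumann heat semigroup on $(0,1)$.

\smallskip\noindent{\bf Step 1.} (A scalar equation.) We find $d,\delta,T>0$ and smooth $T$-periodic functions $p_0(t,\xi)\ge\delta$, $p_2(t)\ge0$ and $p_1(t,\xi)\ge p_2(t)+\delta$, with $p_0$ nonconstant, such that the period map $\Pi$ of the Neumann problem
\begin{equation}\label{scalar}
u_t=du_{\xi\xi}+u\Big(p_0-p_1u+p_2\int_0^1u\Big),\qquad0<\xi<1,
\end{equation}
satisfies
\begin{equation}\label{gap}
\max\Pi(1)<1,\qquad\min\Pi(2)>2.
\end{equation}
Start from the constants $j=1,2$ and apply four flows in turn.
\begin{itemize}
\item[(a)] Run $u_t=u\ln(1+\xi)$ for unit time. The result is $j(1+\xi)$.
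\item[(b)] Run $u_t=u(\int_0^1u-u)$ for a time $\sigma$. The results $f_j\in X$ are positive, and $f_j(0)=j(1+j\sigma/2+O(\sigma^2))$. Fix $\sigma$ small enough that $f_2(0)>2f_1(0)$. Then fix $\xi_0\in(0,1)$ small enough that $\int_0^{\xi_0}f_1<\frac12\int_0^{\xi_0}f_2<1$.
\item[(c)] Run $u_t=-k(\xi)u^2$ for unit time, which gives $h_j=f_j/(1+kf_j)$. Take for $k$ a large multiple of a smooth function that vanishes on $[0,\xi_0]$ and is positive on $(\xi_0,1]$. By dominated convergence, $\av{h_1}<\frac12\av{h_2}<1$. So there is $\theta>1$ with $\theta\av{h_1}<1$ and $\theta\av{h_2}>2$.
\item[(d)] Run $u_t=du_{\xi\xi}+(d\tau^{-1}\ln\theta)u$ for a time $\tau/d$. For every $d>0$ the result is $\theta S(\tau)h_j$. Fix $\tau$ so large that this is everywhere less than $1$ for $j=1$, and everywhere greater than $2$ for $j=2$.
\end{itemize}
In each stage $p_0\ge0$ and $p_1\ge p_2\ge0$.

Now add the term $du_{\xi\xi}$ in stages (a)--(c). As $h\to0$, $S(h)\to I$ uniformly on compact subsets of $X$. So the variation of constants formula and Gronwall's inequality show that the two final states change by $o(1)$ in $X$ as $d\to0$. Fix $d$ so small that the strict inequalities persist, and let $T=2+\sigma+\tau/d$.

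Finally, extend the coefficients periodically, mollify them in $t$, and add a small $\delta$ to $p_0$ and $p_1$. This change is arbitrarily small in $L^1(0,T;X)$, so Gronwall's inequality again preserves \eqref{gap}.

\smallskip\noindent{\bf Step 2.} (The hypotheses.) For large $l$, let $\Omega=(0,l)$, $\chi=-l^{-3/2}$ and
\[
(a_0,a_1,a_2)(t,x)=\frac1{dl^2}\Big(p_0,\ p_1,\ -\frac{p_2}l\Big)\Big(\frac t{dl^2},\frac xl\Big).
\]
Then {\bf (H1)} holds, $\beta_1>0$ and $\gamma_2=0$, so \eqref{C1} holds. The numbers
\[
r_1=\frac{\sup p_0}{\inf(p_1-p_2)}>r_2=\frac{\inf p_0}{\sup(p_1-p_2)}
\]
do not depend on $l$, and $K=r_1$. With $\chi$ in place of $|\chi|$ we get, uniformly in $t$,
\[
L_2-L_1=-\tfrac12(r_1-r_2)l^{-3/2}+O(l^{-2}).
\]
So that version of \eqref{C2} holds for large $l$.

\smallskip\noindent{\bf Step 3.} (Two periodic solutions.) Fix $R>\max\{2,K\}$ and let $0\le u_0\le R$. By \eqref{upper}, the solutions of \eqref{sys} and of \eqref{scalar}, which is the rescaled case $\chi=0$, stay in $[0,R]$. Since $0\le v\le R$ and $|v_{xx}|\le R$, we have $|v_x|\le2R$ for $l\ge1$.

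In the variables $(t/(dl^2),x/l)$, system \eqref{sys} becomes \eqref{scalar} with an additional term $G_\xi$, where $G=dl^{-1/2}uv_x$. This $G$ vanishes at both endpoints and satisfies $|G|\le2dR^2l^{-1/2}$. Odd reflection gives $\|S(t)G_\xi\|_\infty\le Ct^{-1/2}\|G\|_\infty$. By Gronwall's inequality, the rescaled period map $\Pi_l$ of \eqref{sys} therefore converges to $\Pi$ as $l\to\infty$, uniformly on $\{0\le u_0\le R\}$.

Since $p_2\ge0$, equation \eqref{scalar} is cooperative, and $\Pi$ preserves the order of nonnegative data. So by \eqref{gap}, for large $l$ the map $\Pi_l$ leaves both $\{0\le\varphi\le1\}$ and $\{2\le\varphi\le R\}$ invariant. Let $E$ be the rescaled set of Lemma \ref{inv}; it contains the constant $\min\{1,K\}$. Schauder's theorem gives one fixed point of $\Pi_l$ in $E\cap\{\varphi\le1\}$ and another in $\{2\le\varphi\le R\}$. By Lemma \ref{lower}, both generate positive periodic solutions.
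\end{proof}

\end{document}
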